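\documentclass[12pt]{article}
\usepackage[body={18cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\g{\mathfrak g}
\def\es{\mathfrak e_{6}}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\LL{\mathbb L}
\def\dd{\mathsf d}
\def\dt{\partial}
\def\w{\wedge}
\def\W{\Omega}
\def\io{\iota}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf Polyvector deformations with stabilisers\\ in eleven-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study 3- and 6-vector deformations in the untruncated E$_{6(6)}$ exceptional field theory, without assuming that the Killing vectors preserve a vielbein. Unimodularity and the generalised Yang--Baxter equation are proved to generate solutions, for arbitrary external fields, whenever the orbits have dimension at most five or the action is locally free. For six-dimensional orbits with stabilisers two more conditions appear: Hitchin's equation for the tri-vector, and the vanishing of an explicit obstruction in the field equations. For one-parameter deformations of backgrounds $M_5\times M_6$ these two are necessary and sufficient. Examples show that neither follows from the Yang--Baxter equation, and that unimodularity alone is not sufficient in the SL(5) theory.
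\end{abstract}

\tableofcontents

\section{Introduction}

Dualities arrange the vacua of string and M-theory into families, and at low energies they act as maps between supergravity solutions. In the presence of isometries such maps can depend on continuous parameters, the best known case being the gravity dual of the $\beta$-deformation \cite{LM}. More generally, a bi-vector $r^{ij}k_i\w k_j$ of non-commuting Killing vectors produces a ten-dimensional solution if $r$ is unimodular and solves the classical Yang--Baxter equation \cite{BW,BM}. An economical argument for this compares the generalised fluxes of double field theory before and after the deformation \cite{BVW}.

In eleven dimensions the bi-vector is replaced by a 3-vector and a 6-vector \cite{tri1,tri2}, and exceptional Drinfeld algebras supply a generalised Yang--Baxter equation for them \cite{Sak1,MT,MST,Sak2}. Gubarev and Musaev \cite{GM} carried the flux argument over to backgrounds $M_5\times M_6$ in the scalar sector of the E$_{6(6)}$ theory. Their sufficient conditions are unimodularity, the generalised Yang--Baxter equation and a further cubic constraint. For the SL(5) theory they concluded that unimodularity is enough, a statement later used in \cite{MP}. External gauge fields have since been included in the SL(5) case \cite{BGM}.

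The flux argument needs a vielbein invariant under all the Killing vectors. A Killing vector that preserves a frame and vanishes at one point vanishes identically. So there is no such vielbein when the action has stabilisers, and in particular whenever the number of Killing vectors exceeds the dimension of their orbits. Bogatyrev, Musaev and Petrov \cite{BMP} recently pointed out this gap, for both bi-vectors and polyvectors, and closed it for bi-vectors. Stabilisers have also been studied in the different setting of consistent truncations on exceptional cosets \cite{HS25}.

Here we treat the polyvector case for orbits of dimension up to six, keeping all the fields of the E$_{6(6)}$ theory. We compute the change of the field equations in closed form, eqs.~\eqref{master} and \eqref{Sigma}. It shows that the known linear and quadratic conditions suffice for orbits of dimension at most five and for locally free actions. Unlike the bi-vector case, they can fail otherwise, and we find the conditions that have to be added. Section \ref{sec:exft} collects the required facts about exceptional field theory. Section \ref{sec:def} derives the conditions and gives examples. Conventions and the two longer calculations are in the appendices.

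\section{The 5+6 split of 11D supergravity}
\label{sec:exft}

The E$_{6(6)}$ exceptional field theory \cite{HS} rewrites the full eleven-dimensional theory in terms of the fields
\begin{equation}
\Phi=\{g_{\mu\nu},\ \M_{MN},\ A_\mu{}^M,\ B_{\mu\nu M}\}.
\end{equation}
They depend on five external coordinates $x^\mu$ and, once the section constraint is solved, on six internal coordinates $y^m$. All our statements are local. With $e=|g|^{1/2}$ the action is
\begin{equation}
I=\int e\Big(\hat R+\tfrac1{24}\mathcal D_\mu\M^{MN}\mathcal D^\mu\M_{MN}-\tfrac14\M_{MN}\mathcal F_{\mu\nu}{}^M\mathcal F^{\mu\nu N}-\V\Big)+I_{\rm top},
\end{equation}
\begin{equation}
\label{pot}
\begin{aligned}
\V={}&-\tfrac1{24}\M^{MN}\dt_M\M^{KL}\dt_N\M_{KL}+\tfrac12\M^{MN}\dt_M\M^{KL}\dt_L\M_{NK}\\
&-\tfrac12\dt_M\ln|g|\,\dt_N\M^{MN}-\tfrac14\M^{MN}\big(\dt_M\ln|g|\,\dt_N\ln|g|+\dt_Mg^{\mu\nu}\dt_Ng_{\mu\nu}\big).
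\end{aligned}
\end{equation}
About the terms other than $\V$ we need one fact. Their variation is E$_{6(6)}$-covariant and contains internal derivatives only through the two operations
\begin{equation}
\label{ops}
\LL_V=V^M\dt_M-6\,\mathbb P(\dt V)+(\text{weight})\,\dt_MV^M,\qquad (\hat\dt B)^M\propto d^{MNK}\dt_KB_N,
\end{equation}
where $\mathbb P$ projects $27\times27$ matrices onto $\es$. For $\mathcal D_\mu$ and $\mathcal F_{\mu\nu}$ this is their definition. The term of $\hat R$ in which $\mathcal F^M\dt_M$ acts on the external vielbein is antisymmetric in Lorentz indices, so $\mathcal F^M\dt_M$ may be replaced there by $\LL_{\mathcal F}$. Finally, by the Bianchi identity $\delta I_{\rm top}$ is a combination of $\mathcal F\w\mathcal F\w\delta A$ and $\mathcal D\mathcal F\w(\delta B+A\w\delta A)$ contracted with invariant tensors \cite{HS}.

We use the GL(6) description of \cite{CSW}, with $\vol=d^6y$. A generalised vector is $V=v+\omega+\tau\in E=T\oplus\Lambda^2T^*\oplus\Lambda^5T^*$. A covector is $\theta+\beta+p\in E^*=T^*\oplus\Lambda^2T\oplus\Lambda^5T$, and we give its parts levels $0,1,2$. A 3-vector $X_3$ and a 6-vector $X_6$ define generators $N(X)\in\es$ of levels 1 and 2, whose transposes act as
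\begin{equation}
\label{N}
N(X)^T\theta=\io_\theta(X_3+X_6),\qquad N(X)^T\beta=X_3\w\beta,\qquad N(X)^Tp=0 .
\end{equation}
The field $B$ takes values in $T^*\oplus\Lambda^4T^*\oplus(T^*\otimes\Lambda^6T^*)\cong E^*$. The operator $\hat\dt$ is the exterior derivative on the first two summands and vanishes on the third. Equivalently $\zeta(\hat\dt B)=(\zeta\times dy^m)(\dt_mB)$ for $\zeta\in E^*$, where $\times$ is the symmetric product given by the $d$-tensor. Its non-zero components are
\begin{equation}
\label{times}
\theta\times(\beta+p)=\io_\theta(\beta+p),\qquad \beta\times\beta'=-\beta\w\beta',\qquad(\beta\times p)(\theta\otimes\vol)=c\vol(\io_\theta\beta\w p),
\end{equation}
with a constant $c\ne0$ whose value will not matter.

\subsection{Generalised torsion}

Consider a shift $\dt_M\to\dt_M+S_M$ with $S\in E^*\otimes\es$. Write $S_V=V^MS_M$ and $T_V(U)=S_UV$, and assume that $S$ is traceless, $\tr T_V=0$, so that $S\in\mathbf{351}\oplus\mathbf{1728}$. The operations \eqref{ops} change by
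\begin{equation}
\T(S)_V=S_V-6\,\mathbb P(T_V),\qquad (ZB)^M\propto d^{MNK}(S_KB)_N .
\end{equation}
The torsion $\T$ is a non-zero multiple of the projector onto the $\mathbf{351}$ \cite{CSW}. The tensor $Z$ is an antisymmetric form on $E^*$, and it vanishes if and only if $\T(S)$ does \cite{dWST}.

The potential is a quadratic form $\V(Y)$ in $Y_M=\dt_M\Phi$, and we write $\V(Y,Y')$ for its polarisation. Put $h^{MN}=e\M^{MN}$. For any $Y$, let $Y_A{}^{KL}$ and $Y_P(h)$ be the corresponding variations of $\M^{KL}$ and of $h$. In a basis with $\M=1$, substitution of $(S_A\cdot\M)^{KL}=S_A{}^K{}_L+S_A{}^L{}_K$ into \eqref{pot} gives
\begin{equation}
\label{bil}
\begin{aligned}
2e\V(S\cdot\Phi,Y)&=e\Big(\tfrac16S_A{}^K{}_L-S_K{}^L{}_A\Big)Y_A{}^{KL}-S_M{}^P{}_N\,Y_P(h^{MN})\\
&=\tfrac e6\,\T(S)_A{}^K{}_L\,Y_A{}^{KL}-S_M{}^P{}_N\,Y_P(h^{MN}).
\end{aligned}
\end{equation}

\section{Polyvector deformations}
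\label{sec:def}

\subsection{Transformation of fluxes}

Let a finite-dimensional Lie algebra $\g$ with basis $T_i$ act by vector fields $k_i=k_i^m(y)\dt_m$. We assume that all the fields, gauge potentials included, are invariant: $L_i\Phi=0$. Nothing is assumed about $\dim\g$ or the stabilisers. The density $e$ at fixed $x$ provides an invariant volume form, and we choose coordinates in which it equals $\vol$. Then $\dt_mk_i^m=0$, and $L_i=k_i\cdot\dt+\gamma_i$ with $\gamma_i\in\mathfrak{sl}(6)\subset\es$ acting on vectors as $\gamma_iv=-v\cdot\dt k_i$.

We denote by $\bar X$ the polyvector field obtained from $X\in\Lambda\g$ by $T_i\mapsto k_i$, and by $\hat\chi\in\Lambda\g^*$ the pull-back of a form $\chi$. The operator $\Delta$, with $\Delta(x\w y)=[x,y]$, is the Chevalley--Eilenberg boundary and $\dd$ is its transpose (Appendix \ref{app:not}). For $\rho\in\Lambda^3\g$ and $\sigma\in\Lambda^6\g$ the deformation is
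\begin{equation}
\Phi\to O\Phi,\qquad O=\exp N(\W+\W_6),\qquad \W=\bar\rho,\quad\W_6=\bar\sigma .
\end{equation}
Everything below is expressed through
\begin{equation}
a^i=r^i+p^i,\qquad r^i=\io^i\rho,\qquad p^i=\io^i\sigma+\tfrac12\rho\w r^i .
\end{equation}
We write $a^i(V)=r^i(\hat\omega)+p^i(\hat\tau)$ and $a(V)=a^i(V)T_i\in\g$. From \eqref{N} and $[N(X),N(X')]=N(X_3\w X_3')$ one finds
\begin{equation}
\label{alpha}
\alpha^m:=O^Tdy^m=dy^m+k_i^m\bar a^i,\qquad O^{-1}\dt_mO=N(\dt_mk_i\w\bar a^i).
\end{equation}
Thus the vector part of $OV$ is $\alpha(V)=v+a^i(V)k_i$.

Our standing assumption is
\begin{equation}
\label{cyc}
\dv\bar a^i=\overline{\Delta a^i}=0\qquad\text{for all }i .
\end{equation}
We show in Section \ref{sec:YB} that unimodularity and the generalised Yang--Baxter equation are the stronger statement $\Delta a^i=0$. The identities \eqref{CE} give $\ad_ir^i=2\Delta\rho$ and $\ad_ip^i=2\Delta\sigma+\rho\w\Delta\rho$. Applying $\Delta$ to $T_i\w a^i=3\rho+6\sigma$ then gives
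\begin{equation}
\label{traces}
\Delta\rho=-T_i\w\Delta r^i,\qquad 4\Delta\sigma=\rho\w\Delta\rho-T_i\w\Delta p^i .
\end{equation}
Hence \eqref{cyc} implies
\begin{equation}
\label{La}
\dv\W=0,\qquad\dv\W_6=0,\qquad L_i\bar a^i=0 .
\end{equation}

In place of an invariant vielbein we use the twisted derivative
\begin{equation}
D_V=v\cdot\dt+a^i(V)L_i=\alpha(V)\cdot\dt+\Gamma_V,\qquad\Gamma_V=a^i(V)\gamma_i ,
\end{equation}
which reduces to the ordinary one on invariant fields. By \eqref{La} it satisfies $D_PU^P=\dv\alpha(U)$, so it can be integrated by parts. For any field $\Psi$,
\begin{equation}
\label{S}
O^{-1}\dt_{OV}(O\Psi)=(D_V+S_V)\Psi,\qquad S=W-\Gamma,\qquad W_V=O^{-1}\big(\alpha(V)\cdot\dt O\big).
\end{equation}
If an invariant vielbein happens to exist, $\T(S)$ is the change of its generalised flux.

Appendix \ref{app:tor} shows that $S$ is traceless and that its torsion has a single component, of third order:
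\begin{equation}
\label{Zres}
Z(dy^m,dy^n)\propto\dt_q\widetilde\W^{mnq},\qquad\widetilde\W^{mnq}=\vol\big(\io^q\io^n\W\w\W\w\io^m\W\big).
\end{equation}
This is a locally non-geometric flux of the kind studied in \cite{LMS}. Up to a factor, $\widetilde\W$ is Hitchin's totally antisymmetric cubic covariant of $\W$ \cite{Hit}. So $\T(S)=0$ is equivalent to
\begin{equation}
\label{Hitchin}
\dv\widetilde\W=0 .
\end{equation}
We call this Hitchin's equation. Together with $\dv\W=0$, it says that the 3-form $\io_\W\!\vol$ and its cubic partner are both closed.

\subsection{Transformation of the field equations}

Assume \eqref{cyc} and \eqref{Hitchin}. We evaluate $\delta I$ at $O\Phi$ on the variation $O\delta\Phi$. The field $\Phi$ is invariant, while $\delta\Phi$ is arbitrary and compactly supported.

Consider first the terms other than the potential. Since $\T(S)=Z=0$, they are the undeformed expressions with $\dt_M$ replaced by $D_M$ in the operations \eqref{ops}. An operation whose arguments are all invariant is unchanged, and its result is invariant. In each term $\delta\Phi$ therefore passes through a chain of linear operators of the form $\mathcal O+\bar a^i_M\,t^ML_i$. Here $\mathcal O$ is the undeformed operator, which commutes with the $L_i$, and $t^M$ is an invariant tensor. Integrate by parts along the chain, starting from the outside. On an invariant $\psi$ the transposed operator gives
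\begin{equation}
\mathcal O^T\psi-L_i\big(\bar a^i_M\,t^{MT}\psi\big)=\mathcal O^T\psi
\end{equation}
by \eqref{La}, and the result is again invariant. By induction these terms contribute to the field equations exactly as before the deformation.

For the potential, \eqref{S} and \eqref{bil} give
\begin{equation}
\label{Vdef}
e\V\big|_{O\Phi}=e\V(D\Phi)-S_M{}^P{}_N\Big(D_Ph^{MN}+\tfrac12(S_P\cdot h)^{MN}\Big),
\end{equation}
an identity valid also for non-invariant fields. The variation of the first term exceeds the undeformed one by $2e\V(\dt\Phi,\bar a^iL_i\delta\Phi)$. Differentiating $L_i\Phi=0$ gives $L_i(\dt_m\Phi)=-\dt_m\gamma_i\cdot\Phi$, so after integration by parts the excess is $2e\V(\dt\gamma_i\cdot\Phi,\bar a^i\delta\Phi)$. For each $i$, $\dt_m\gamma_i$ is an ordinary connection with symmetric, traceless coefficients $-\dt_m\dt_nk_i^q$. Its generalised torsion vanishes, so \eqref{bil} applies once more. Collecting terms,
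\begin{equation}
\label{master}
\delta I\big|_{O\Phi}(O\delta\Phi)=\delta I\big|_{\Phi}(\delta\Phi)-\int\Sigma_{MN}\,\delta\big(e\M^{MN}\big),
\end{equation}
where the symmetric tensor $\Sigma$ is given by
\begin{equation}
\label{Sig0}
\Sigma(V,V)=(D_PS)_M{}^P{}_NV^MV^N-\tfrac12\tr T_V^2-\tfrac1{12}\tr S_V^2-a^i\big((v\cdot\dt\gamma_i)V\big).
\end{equation}
Here we used $\tr(S_VT_V)=\frac16\tr S_V^2$, which follows from $\T(S)=0$.

In Appendix \ref{app:Sig} we show that all derivatives of the Killing vectors cancel from \eqref{Sig0}. What remains is a trace over $\g$:
\begin{equation}
\label{Sigma}
\boxed{\ \Sigma(V,V)=\tfrac12\tr Q_V^2-\tr\big(Q_V\ad_{a(V)}\big),\qquad Q_V(x)=a\big(\io_x\dd(\hat\omega+\hat\tau)\big).\ }
\end{equation}
Equivalently, $(Q_V)^i{}_j=(L_j\bar a^i)(V)$. For any $x\in\g$ one has $\tr(Q_\omega\ad_x)=(\ad_x\Delta\rho)(\hat\omega)=0$ by \eqref{La}. The parts of $\Sigma$ of levels 2, 3 and 4 are therefore
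\begin{equation}
\label{levels}
\Sigma_2=\tfrac12\tr Q_\omega^2,\qquad\Sigma_3=\tr Q_\tau\big(Q_\omega-\ad_{a(\omega)}\big),\qquad\Sigma_4=\tr Q_\tau\big(\tfrac12Q_\tau-\ad_{a(\tau)}\big).
\end{equation}

It remains to ask whether \eqref{Hitchin} can be dropped. Assume only \eqref{cyc}, take $A=B=0$ and $\M$ positive definite, and rescale $(\rho,\sigma)\to(t\rho,t^2\sigma)$. The part of $S$ of order $t^n$ has level $n\le4$, and $\T(S)=t^3\T_1$ by \eqref{Zres}. Consider the field equation for a local rescaling of $g_{\mu\nu}$. It depends on $t$ only through $\V$. The second line of \eqref{pot} is linear in the deformed $\M^{mn}=\M^{MN}\alpha^m_M\alpha^n_N$, which has degree at most four in $t$. The first line contributes a non-zero multiple of its value on $\dt\M+S\cdot\M$, and its terms linear in $S$ also have degree at most four.

By \eqref{bil}, all the terms quadratic in $S$ but one are contractions of $\M^{MN}$ with a tensor built E$_{6(6)}$-covariantly from $S\otimes S$. Such a tensor lies in $E^*\otimes E^*$, so its level, and hence its degree in $t$, is at most four. The exception is $\frac1{12}\T(S)_A{}^K{}_LS_A{}^K{}_L$. Since $\T$ is a multiple of an orthogonal projector, this is a non-zero multiple of $t^6|\T_1|^2$. Unless $\T_1=0$, the equation is thus a polynomial in $t$ of degree exactly six.

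We have arrived at the main result. \emph{Let $\Phi$ be an invariant solution and let $(\rho,\sigma)$ satisfy \eqref{cyc}.}
\begin{itemize}
\item[(a)] \emph{If Hitchin's equation \eqref{Hitchin} holds, then $O\Phi$ is a solution if and only if}
\begin{equation}
\label{crit}
\Sigma_{MN}\,(\lambda\cdot\M)^{MN}=0\qquad\text{\emph{for all}}\ \ \lambda\in\es\oplus\mathbb R ,
\end{equation}
\emph{where $\mathbb R$ acts by rescaling. The external fields are unrestricted.}
\item[(b)] \emph{If $A=B=0$ and $\M$ is positive definite, then $(t\rho,t^2\sigma)$ gives a solution for all $t$ if and only if \eqref{Hitchin} holds and each of $\Sigma_2,\Sigma_3,\Sigma_4$ satisfies \eqref{crit}. If \eqref{Hitchin} fails, at most six values of $t$ give solutions.}
\end{itemize}
The backgrounds $M_5\times M_6$ of \cite{GM} fall under (b). The proof of (a) does not use the signature of $\M$. It also applies when time is an internal direction, wherever the deformed generalised metric admits a supergravity parametrisation \cite{Mal}.

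\subsection{Relation to the generalised Yang--Baxter equation}
\label{sec:YB}

In components, and using \eqref{traces}, the algebraic conditions $\Delta r^i=0$ and $\Delta p^i=0$ read
\begin{equation}
\label{YB}
\rho^{ijl}f_{jl}{}^{c}=0,\qquad f_{cl}{}^{i}\,\sigma^{clj_1j_2j_3j_4}=12\,\rho^{i[j_1|c|}\rho^{j_2j_3|l|}f_{cl}{}^{j_4]},
\end{equation}
together with $\Delta\sigma=0$. These are the two unimodularity conditions and the quadratic condition found in the flux variation of \cite{GM}, whose tensors are $6\rho$ and $-2\sigma$. They are matched there with the generalised Yang--Baxter equation of \cite{MST}. In this subsection we assume $\Delta a^i=0$.

\paragraph{The level-two obstruction vanishes.}
Put $\varphi=\dd\hat\omega$ and $\chi_l=\dd\io_l\hat\omega$. The form $\chi_l\w\varphi$ is exact, so $p^l(\chi_l\w\varphi)=0$. Since $\xi^l\w\chi_l=-\varphi$, the contribution of $\sigma$ to this is $-\sigma(\varphi\w\varphi)=0$. Hence $(\rho\w r^l)(\chi_l\w\varphi)=0$. By unimodularity the exact 2-form $\chi_l$ gives zero when both its legs contract the same $\rho$, which leaves
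\begin{equation}
0=-\chi_{l\,ij}\,\rho^{lic}\,(Q_\omega)^j{}_c,\qquad\chi_{l\,ij}=\hat\omega(T_l,[T_i,T_j]).
\end{equation}
On the other hand, unimodularity also gives $(Q_\omega)^c{}_j=\frac12\rho^{cli}\varphi_{jli}=-\rho^{lic}\chi_{l\,ij}$. Thus $\tr Q_\omega^2=0$, that is $\Sigma_2=0$.

\paragraph{Orbits of dimension at most five.}
All 6-vectors tangent to the orbits vanish, so $\widetilde\W=0$. For the same reason
\begin{equation}
L_j\bar p^i=\dv(k_j\w\bar p^i)+k_j\w\dv\bar p^i=0 .
\end{equation}
Hence $Q_\tau=0$ and $\Sigma=0$.

\paragraph{Locally free actions.}
Only $\dim\g=6$ remains to be considered. Fix $0\neq\epsilon\in\Lambda^6\g$, put $\kappa(x)=\tr\ad_x$, and define $K\in{\rm End}\,\g^*$ by $\frac12\rho\w\io_\xi\rho=\io_{K\xi}\epsilon$. By \cite{Hit}, $K$ is traceless, $K^2$ is a scalar, and $\io_\xi\tilde\rho=\io_{K\xi}\rho$ defines a tri-vector $\tilde\rho$. All its contractions $\io_\xi\tilde\rho$ are $\Delta$-closed, so $\Delta\tilde\rho=0$ as in \eqref{traces}. Moreover $\widetilde\W=2\nu\,\overline{\tilde\rho}$, where $\nu=\vol(\bar\epsilon)$ obeys $k_i(\nu)=\kappa(T_i)\nu$. Hitchin's equation is therefore $\io_\kappa\tilde\rho=0$. If $\kappa=0$ this holds, and $\dd$ vanishes on 5-forms, so that $Q_\tau=0$ and $\Sigma=0$.

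Let $\kappa\neq0$. Then $\Delta\epsilon=\io_\kappa\epsilon\ne0$, which forces $\sigma=0$, and $\Delta p^i=0$ becomes
\begin{equation}
\label{deta}
\dd\eta=\kappa\w\eta\qquad\text{for all }\eta\in{\rm im}\,K .
\end{equation}
Unimodularity, in the form $\io_{\dd\eta}\rho=0$, now gives $\io_\kappa\tilde\rho=0$, which is Hitchin's equation. If $K$ were invertible we would have $\io_\kappa\rho=0$. Then $\rho$ would lie in a five-dimensional subspace and $K$ would be nilpotent, a contradiction. So $K^2=0$. As $\dd\hat\tau$ is a top form, $Q_\tau$ is a multiple of $K^T$, and the three traces in \eqref{levels} are multiples of
\begin{equation}
\tr K^2=0,\qquad\tr(K^TQ_\omega)=3\tilde\rho(\dd\hat\omega)=0,\qquad\tr\big(K^T\ad_{a(V)}\big)=-(K\kappa)\big(a(V)\big)=0 .
\end{equation}
The last trace is computed from \eqref{deta}, and it vanishes because $\io_{K\kappa}\rho=\io_\kappa\tilde\rho=0$ and $\sigma=0$. Again $\Sigma=0$.

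Combining these cases with (a), we obtain the following.
\begin{itemize}
\item[(c)] \emph{If the orbits have dimension at most five, or the action is locally free, then unimodularity and the generalised Yang--Baxter equation map every invariant solution of the untruncated theory to a solution. No cubic constraint is needed.}
\end{itemize}

\subsection{The SL(5) case}

For orbits of dimension at most four $\bar p^i$ and $\widetilde\W$ vanish identically. Unimodularity of $\rho$ then gives \eqref{cyc} and removes the whole torsion, in agreement with \cite{GM}. By (a), however, the deformation is a solution only if $\Sigma=\frac12\tr Q_\omega^2$ satisfies \eqref{crit}. This is a real restriction.

Take flat space, $\g=\mathfrak{iso}(4)$ with rotations $J_{mn}$ and translations $P_m$, and
\begin{equation}
\rho=\tfrac14\epsilon^{mnpq}J_{mn}\w P_p\w P_q,\qquad\sigma=0 .
\end{equation}
Each term is a product of commuting generators, so $\rho$ is unimodular. At $y=0$, $u=a(\omega)$ is the rotation with components $*\omega$. The map $Q_\omega$ preserves the splitting of $\g$ into rotations and translations. Invariance of $\rho$ under $\mathfrak{so}(4)$ gives $Q_\omega=\ad_u$ on rotations, and O(4) covariance makes it a multiple of $u$ on translations. Since $\tr_{\mathfrak{so}(4)}\ad_u^2=2\tr_4u^2$, the identity $\tr(Q_\omega\ad_u)=0$ fixes this multiple to be $-2$. Therefore
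\begin{equation}
\Sigma=3\tr_4u^2=-6|\omega|^2,\qquad\Sigma_{MN}\M^{MN}=-36\neq0 ,
\end{equation}
and the deformed background is not a solution.

This can be checked directly in eleven dimensions. Here $|\W|=3r$ with $r=|y|$, and the explicit transformation rules of \cite{tri2,MP} give
\begin{equation}
ds^2=H^{1/3}\big(ds^2_{1,6}+dr^2\big)+H^{-2/3}r^2ds^2_{\mathbb S^3},\qquad C=\pm3r^4H^{-1}\vol_{\mathbb S^3},\qquad H=1+9r^2 .
\end{equation}
At $r=0$ the Ricci tensor along $\mathbb R^{1,6}$ is $-12$ times the metric. The Einstein equation requires the factor $-\frac16|F|^2=-24$. The same internal geometry occurs in \cite{BZ} as an uplift of the CSO$(4,0,1)$ gauging, whose potential is indeed non-zero.

\subsection{Six-dimensional orbits}

We now show that neither \eqref{crit} nor \eqref{Hitchin} follows from $\Delta a^i=0$. Take flat space with internal metric $\eta$, and let $\g$ be the full algebra of internal isometries. The translations $P_1,P_2,P_3,P_6$ are orthonormal and orthogonal to $P_4,P_5$. The latter two are either orthonormal (Euclidean case), or null with $\eta(P_4,P_5)=1$ (Lorentzian case). We write $P_{12\dots}=P_1\w P_2\w\dots$ and $\epsilon=P_{123456}$, and $e^m$ for the dual basis.

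Let $J$ be the rotation $Jw=\eta(P_1,w)P_4-\eta(P_4,w)P_1$. Equip $\mathbb R^6$ with the auxiliary Heisenberg bracket $C=e^1\w e^5\otimes P_6$. Its Levi-Civita connection $\varpi$ consists of rotations $\varpi_w\in\mathfrak{so}(\eta)$ with
\begin{equation}
\varpi_wz-\varpi_zw=C(w,z),\qquad e^q(\varpi_qz)=0 .
\end{equation}
Consider
\begin{equation}
\label{ex}
\rho=P_{126}+J\w P_{36},\qquad\sigma=\varpi_q\w\io^q\epsilon .
\end{equation}
Both terms of $\rho$ are abelian, so $\Delta r^i=0$. For $\xi$ dual to a rotation, $p^\xi$ contains only translations and is $\Delta$-closed. For $\xi$ dual to a translation, $\frac12\rho\w\io_\xi\rho=\xi_6\,J\w P_{1236}$, and
\begin{equation}
\Delta\big(\xi_6\,J\w P_{1236}\big)=\xi_6P_{2346},\qquad\Delta\io_\xi\sigma=\xi(\varpi_qP_n)\,\io^n\io^q\epsilon=-\xi_6P_{2346}.
\end{equation}
So $\Delta a^i=0$. Also $\widetilde\W=0$: since $\W$ is divisible by $\dt_6$, $\widetilde\W^{mnq}$ vanishes unless $m=6$, and it is totally antisymmetric.

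At $y=0$, for $\tau=\io_w\!\vol$, one finds $a(\tau)=\varpi_w$ and
\begin{equation}
Q_\tau(J')=-\varpi_{J'w},\qquad Q_\tau(P)=\varpi_wP+w^5e^1(P)P_6 ,
\end{equation}
for a rotation $J'$ and a translation $P$. Put $F(z)=\varpi_zw$. Then $\Sigma_4=\frac12\tr F^2+\tr(\varpi_wF)-\frac12\tr\varpi_w^2$. Since $\varpi_w-F=C(w,\cdot)$ is nilpotent, this equals $\tr F^2$, which is minus the Ricci tensor of the Heisenberg metric:
\begin{equation}
\Sigma_4=\tfrac12\big((w^1)^2+(w^5)^2-(w^6)^2\big)\quad\text{(Euclidean)},\qquad\Sigma_4=\tfrac12(w^5)^2\quad\text{(Lorentzian)}.
\end{equation}
Variations of the flat internal metric pair only with $\Sigma_2=0$ and with $\Sigma_4$, and they probe every component of $\Sigma_4$. Hence \eqref{crit} fails in both cases, and \eqref{ex} does not generate a solution.

The cubic constraint of \cite{GM}, antisymmetrised as it is in the flux variation there, reads $\ad_x\sigma=0$ for all $x=\rho(\xi,\xi',\cdot)$. The tensor $\sigma$ in \eqref{ex} is invariant under translations. In the Lorentzian case $J$ preserves $C$, and therefore $\sigma$. That example thus satisfies the cubic constraint in this form as well.

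Finally, in the Euclidean case add $P_{153}$ to $\rho$. The pair $P_{153}+J\w P_{36}=P_3\w(P_{15}-J\w P_6)$ is the tri-vector of \eqref{ex} with $2\leftrightarrow5$, $3\leftrightarrow6$ and $J\to-J$, so it has its own six-vector $\sigma'$. The source term in $\Delta p^i$ is bilinear in the pure translation part of $\rho$ and in $J\w P_{36}$. Hence $\sigma+\sigma'$ solves $\Delta a^i=0$ for the new $\rho$. With $k_J=y^4\dt_1-y^1\dt_4$ one has $\W\w\io^6\W=2y^1\bar P_{12346}$, and \eqref{divtilde} gives $\dt_q\widetilde\W^{63q}=2$. Hitchin's equation is violated.

\section{Conclusions and discussions}

We have determined how a polyvector deformation obeying \eqref{cyc} acts on the equations of the full E$_{6(6)}$ theory. The generalised torsion reduces to Hitchin's equation. Once that holds, the field equations change only by the algebraic tensor \eqref{Sigma}. This extends the results of \cite{GM} to arbitrary external fields, and those of \cite{BGM} from four to six internal dimensions. It also removes the assumption of an invariant vielbein, which was the gap identified in \cite{BMP}.

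Invariance of fluxes does not see $\Sigma$. The generalised Yang--Baxter equation removes $\Sigma$ for orbits of dimension up to five, but it cannot be omitted even for four-dimensional orbits, and it is not enough for six-dimensional ones.

Several questions are left open. Our six-dimensional counterexamples have $\sigma\neq0$. We do not know whether \eqref{Hitchin} and \eqref{crit} are automatic for solutions of \eqref{YB} with $\sigma=0$, although they can be tested directly in any given case. Necessity of Hitchin's equation was proved only for $A=B=0$ and positive definite $\M$. We have assumed that the gauge potentials, and not only their field strengths, are invariant. Orbits of dimension seven require the E$_{7(7)}$ theory and are not covered.

\appendix

\section{Notations and conventions}
\label{app:not}

The indices $\mu,\nu$ are external, $m,n,p,q$ are internal, and capital Latin indices label the $\mathbf{27}$. The indices $i,j,l,c$ label $\g$, with $[T_i,T_j]=f_{ij}{}^lT_l$, $[k_i,k_j]=f_{ij}{}^lk_l$ and dual basis $\xi^i$.

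Polyvectors and forms are paired by the determinant, and contraction with an element is the transpose of left multiplication by it. We abbreviate contraction with $\xi^i$, $dy^m$ and $T_i$ as $\io^i$, $\io^m$ and $\io_i$. We set $\rho=\frac1{3!}\rho^{ijl}T_i\w T_j\w T_l$, and similarly for $\sigma$. The differential $\dd$ is the odd derivation of $\Lambda\g^*$ with $\dd\xi(x,y)=\xi([x,y])$. Its transpose obeys the standard identities
\begin{equation}
\label{CE}
\ad_xX=\Delta(x\w X)+x\w\Delta X,\qquad2\Delta=\ad_i\io^i,\qquad\Delta\io_\xi+\io_\xi\Delta=\io_{\dd\xi}.
\end{equation}
With $\dv=\io^m\dt_m$ and divergence-free $k_i$ one has
\begin{equation}
\label{geo}
\dv\bar X=\overline{\Delta X},\qquad\widehat{d\chi}=\dd\hat\chi+\xi^i\w\widehat{L_i\chi}.
\end{equation}

In the remaining appendices we drop the bars and put $b^{ji}=\io^ja^i$. Then
\begin{equation}
\label{b}
\dt_ma^i=\dt_mk_j\w b^{ji},\qquad\io^ma^i=k_j^mb^{ji},\qquad b^{ij}+b^{ji}=r^i\w r^j .
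\end{equation}
For a form $\chi$ with constant components, \eqref{geo} and \eqref{cyc} give
\begin{equation}
\label{key}
b^{ij}(L_i\chi)=a^j\big(\xi^i\w\widehat{L_i\chi}\big)=-a^j(\dd\hat\chi)=0 .
\end{equation}

\section{Derivation of the torsion}
\label{app:tor}

For constant $V$ we have $\tr T_V=\dv\alpha(V)-a^i(L_iV)=(L_ia^i)(V)=0$, so $S$ is traceless. For constant $B$, \eqref{S} gives
\begin{equation}
\label{ZB}
\zeta(ZB)=\zeta\big(O^{-1}\hat\dt(OB)\big)-(\zeta\times a^i)(L_iB).
\end{equation}
View $Z$ as an antisymmetric form on $E^*$. The summands $T^*$, $\Lambda^4T^*$ and $T^*\otimes\Lambda^6T^*$ of $B$ correspond to levels 2, 1 and 0. The component of $Z$ on levels $(n,n')$ is of order $3-n-n'$ in the deformation. Since $S$ starts at first order, only the components $(1,1)$, $(0,2)$, $(0,1)$ and $(0,0)$ can occur.

\paragraph{The component $(1,1)$.}
Take $\zeta=\beta$ and $B=\chi\in\Lambda^4T^*$. Equivariance of the product \eqref{times} gives $(\io_\theta\beta)(N\chi)=-(\W\w\io_\theta\beta)(\chi)$. Also $L_i\chi=dy^m\w\io_{\dt_mk_i}\chi$ and $\dt_m\W=\dt_mk_i\w r^i$. Therefore
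\begin{equation}
\begin{aligned}
\beta(Z\chi)&=\big(-\dt_mk_i\w r^i\w\io^m\beta+\dt_mk_i\w\io^m(\beta\w r^i)\big)(\chi)\\
&=\big(\beta\w\dt_mk_i\w\io^mr^i\big)(\chi)=-(\beta\w\dv\W)(\chi)=0 .
\end{aligned}
\end{equation}

\paragraph{The components $(0,2)$ and $(0,1)$.}
Take $\zeta=\alpha^m$. The first term of \eqref{ZB} vanishes, because $\hat\dt(OB)$ has no vector part. On 1-forms and 4-forms, \eqref{times} and \eqref{b} give
\begin{equation}
\alpha^m\times a^i=k_j^m\big(b^{ji}-r^j\w r^i\big)=-k_j^mb^{ij},
\end{equation}
so the second term vanishes by \eqref{key}. Now $\alpha^m$ differs from $dy^m$ by terms of higher level, and the component $(1,1)$ is zero. Hence the components $(0,2)$ and $(0,1)$ vanish.

\paragraph{The component $(0,0)$.}
Take $\zeta=\alpha^n$ and $B=dy^m\otimes\vol$, so that $L_iB=dk_i^m\otimes\vol$. Using $k_j^nr^j=\io^n\W$,
\begin{equation}
\alpha^n(ZB)=-c\vol\big(\io_{dk_i^m}\io^n\W\w p^i+\io_{dk_i^m}r^i\w k_j^np^j\big).
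\end{equation}
By \eqref{cyc}, $\io_{dk_i^m}a^i=\dv(k_i^ma^i)$. With \eqref{La} this gives $\io_{dk_i^m}r^i=0$ and $\io_{dk_i^m}p^i=\frac12\dv(\W\w\io^m\W)$. Since 7-vectors vanish, the contraction in the first term can be moved onto $p^i$ at the cost of a sign. For the same reason
\begin{equation}
\label{divtilde}
\dt_q\widetilde\W^{mnq}=\vol\big(\io^q\io^n\W\w\dt_q(\W\w\io^m\W)\big)=-\vol\big(\io^n\W\w\dv(\W\w\io^m\W)\big).
\end{equation}
Thus $\alpha^n(ZB)=-\frac c2\,\dt_q\widetilde\W^{mnq}$. All the other components being zero, this is \eqref{Zres}.

\section{Derivation of the obstruction}
\label{app:Sig}

Let $V$ have constant components, and define
\begin{equation}
\begin{gathered}
u^i=a^i(V),\qquad v'=v+u^ik_i,\qquad V_i=L_iV,\qquad\Lambda^n{}_m=u^i\dt_mk_i^n,\\
G^i{}_j=a^i(V_j),\qquad Q^i{}_j=(L_ja^i)(V).
\end{gathered}
\end{equation}
Then $k_j(u^i)=G^i{}_j+Q^i{}_j$ and $\dv v'=\tr G$. By \eqref{CE}, $Q^i{}_j=a^i(\io_j\dd\hat V+\dd\io_j\hat V)$ with $\hat V=\hat\omega+\hat\tau$. The second term vanishes by \eqref{cyc}, so $Q$ is the map $Q_V$ of \eqref{Sigma}.

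Write $T_V=X-X_0$, where $X(U)=W_UV$ and $X_0(U)=D_UV=a^i(U)V_i$. The Leibniz rule gives
\begin{equation}
(D_PS)_M{}^P{}_NV^MV^N=\dv\alpha(S_VV)-\tr(T_VX_0)-a^i(S_VV_i).
\end{equation}
The algebraic terms of \eqref{Sig0} are
\begin{equation}
\begin{gathered}
-\tr(T_VX_0)-\tfrac12\tr T_V^2=\tfrac12\tr G^2-\tfrac12\tr X^2,\qquad\tr S_V^2=\tr\Gamma_V^2=6\tr\Lambda^2,\\
\tr X^2=\dt_mv'^n\dt_nv'^m=\tr(G+Q)^2+2(\Lambda k_i)(u^i)+\tr\Lambda^2 .
\end{gathered}
\end{equation}
Here we used that $W_V$ is strictly triangular and $\Gamma_V$ is block diagonal, and that the $\mathbf{27}$ has index 6 under $\mathfrak{sl}(6)$.

Next, $\alpha(S_VV)=v'\cdot\dt v'-u^j\alpha(V_j)$. With the help of $L_ia^i=0$,
\begin{equation}
\begin{aligned}
\dv(v'\cdot\dt v')&=\tr X^2+(D_Va^i)(V_i)+a^i\big((v\cdot\dt\gamma_i)V\big)+u^ja^i(L_jV_i),\\
\dv\big(u^j\alpha(V_j)\big)&=-(v\cdot\dt k_j)(u^j)+\tr G(G+Q)+u^ja^i(L_iV_j).
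\end{aligned}
\end{equation}
Put $w_l=v\cdot\dt k_l+\Lambda k_l$ and $x_l=[u^jT_j,T_l]\in\g$, and extend the notations $V_i$ and $k_i$ linearly to $V_x$ and $k_x$. Adding all the terms, $G$ and $\tr\Lambda^2$ cancel and
\begin{equation}
\label{Sig1}
\Sigma(V,V)=\tfrac12\tr Q^2+a^l(V_{x_l})+w_l(u^l)+(D_Va^i)(V_i)-a^i(S_VV_i).
\end{equation}

In the last two terms $\Gamma$ drops out, leaving $(v'\cdot\dt a^i)(V_i)-a^i(W_VV_i)$. Let $z_l=v'\cdot\dt k_l$. The commutation relations of the Killing vectors give $z_l=w_l+k_{x_l}$. By \eqref{N}, \eqref{alpha} and \eqref{b},
\begin{equation}
(v'\cdot\dt a^i)(V_i)-a^i(W_VV_i)=\big(b^{li}-r^l\w r^i\big)(\io_{z_l}V_i)=-b^{il}(\io_{z_l}V_i),
\end{equation}
where contractions act on the form part of $V_i$.

For a constant vector $w$ one has $L_i(\io_wV)=\io_wV_i-\io_{w\cdot\dt k_i}V$. Applying \eqref{key} to $\chi=\io_wV$ then gives
\begin{equation}
w(u^l)=b^{il}(\io_{w\cdot\dt k_i}V)=b^{il}(\io_wV_i).
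\end{equation}
This relation is pointwise and linear in $w$, so it also holds for $w=w_l$. The vectors $w_l$ therefore cancel from \eqref{Sig1}, and
\begin{equation}
\Sigma(V,V)=\tfrac12\tr Q^2+a^l\big(\hat V_{x_l}-\xi^i\w\io_{x_l}\hat V_i\big)=\tfrac12\tr Q^2+a^l\big(\io_{x_l}(\xi^i\w\hat V_i)\big).
\end{equation}
Finally, $\xi^i\w\hat V_i=-\dd\hat V$ by \eqref{geo}. The last term is thus $-\tr(Q\ad_{a(V)})$, which proves \eqref{Sigma}.

\end{document}
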